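\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\dhat}{\hat d_\tau}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\R}{\mathbb R}

\title[The null energy condition implies compactness]{The null energy condition implies compactness of spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a volume comparison theorem and a compactness theorem for globally hyperbolic spacetimes whose curvature is only assumed to satisfy the null energy condition. The initial hypersurface must have noncompact universal cover, noncollapsed unit balls, Ricci curvature bounded below and second fundamental form bounded above. We show that the region where the cosmological time is less than $T$ has volume bounded in terms of $T$ and these data. For flat data the bound is sharp and is attained by de Sitter space. If the initial diameters are also bounded, then every sequence of such regions with volumes bounded below has a subsequence along which the cosmological time, the null distance of Sormani and Vega, the Lorentzian distance and the causal relation all converge in $L^1$. For proper cosmological times we also obtain compactness in the intrinsic flat sense. Examples show that the topological hypothesis cannot be dropped and that the Lorentzian distances need not converge uniformly.
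\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Following a suggestion of Yau, Sormani proposed to study sequences of spacetimes by turning them into metric spaces and taking weak limits of those \cite{Sor}. Sakovich and Sormani showed that, for proper regular cosmological times, the first step loses no information: the metric space and its time function determine the causal relation and the Lorentzian metric \cite{SS1}. The second step needs a compactness theorem, which should produce limits from an energy condition and bounds on the initial data. In this paper we prove such a theorem under the weakest of the classical pointwise energy conditions, the \emph{null energy condition}:
\begin{equation}\label{NEC}
\Ric_g(k,k)\ge0\quad\text{for every null vector }k.
\end{equation}

Let $(M^{n+1},g)$, $n\ge2$, be a smooth spacetime with a smooth spacelike Cauchy hypersurface $\Omega$. We write $\mathbf n$ for the future unit normal of $\Omega$, $K(V,W)=g(\nabla_V\mathbf n,W)$ for its second fundamental form and $|\Omega|$ for its volume. The \emph{Lorentzian distance} $\ell(p,q)$ is the greatest length of a future causal curve from $p$ to $q$, or zero if there is none. We set
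\[
N=I^+(\Omega),\qquad \tau(p)=\sup_{x\in\Omega}\ell(x,p),\qquad N_T=\{p\in N:\tau(p)<T\}.
\]
Then $\tau$ is the \emph{cosmological time} of both $N$ and $N_T$, and it is regular in the sense of Andersson, Galloway and Howard \cite{AGH}. The \emph{null distance} of Sormani and Vega \cite{SV} on $N_T$ is
\[
\dhat(p,q)=\inf\sum_i|\tau(p_i)-\tau(p_{i-1})|,
\]
where the infimum runs over finite chains in $N_T$ from $p$ to $q$ whose consecutive points are causally related. It is a metric inducing the manifold topology, and $\tau$ is $1$-Lipschitz for it. If $q\in J^+(p)$ then $\dhat(p,q)=\tau(q)-\tau(p)$.

Several notions of convergence are now available. Sakovich and Sormani \cite{SS2} use $(\dhat,\tau)$, while Minguzzi and Suhr \cite{MiS}, Mondino and S\"amann \cite{MoS}, and Braun and S\"amann \cite{BS} use $\ell$. Compactness criteria in terms of covering numbers appear in \cite{MiS,MoS} and in work of Che, Perales and Sormani \cite{CPS}. Mondino and S\"amann verified their criterion under a timelike sectional curvature bound together with bounds on a compact Cauchy hypersurface. Ketterer \cite{Ket} and Che, Gieger and S\"amann \cite{CGS} proved compactness theorems for warped products. With intrinsic flat convergence in view, Graf and Sormani \cite{GS} bounded $\Vol(N_T)$ in terms of the initial data, building on Treude and Grant \cite{TG}.

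These volume estimates need a lower bound on $\Ric_g$ along unit timelike vectors. Any such bound implies \eqref{NEC}. But \eqref{NEC} gives no uniform timelike bound, since it allows an arbitrarily large vacuum energy. It is known to control areas along a single light cone \cite{CCM,Grant}, and focusing arguments based on it restrict how inflation can begin \cite{FG,BV,VT}. We show that it also controls the volume of the whole region $N_T$.

\begin{defn}\label{def:dev}
Let $\kappa,v>0$. We call $(M,g,\Omega)$ a \emph{$(\kappa,v)$-development} if \eqref{NEC} holds and
\begin{itemize}
\item[(a)] $\Omega$, with its induced metric, is an open subset of finite volume of a complete connected Riemannian manifold $(\Sigma^n,h)$ whose universal cover is noncompact;
\item[(b)] $\Ric_h\ge-(n-1)\kappa^2h$, and every unit ball of $\Sigma$ has volume at least $v$;
\item[(c)] $\tr_\Pi K\le(n-1)\kappa$ for every hyperplane $\Pi\subset T_x\Omega$ and every $x\in\Omega$.
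\end{itemize}
\end{defn}

Condition (c) follows from $K\le\kappa h$. The main cases are a closed $\Omega=\Sigma$ with infinite fundamental group, and a bounded region $\Omega$ in an asymptotically flat initial data set. No completeness is assumed of $M$. For instance, $M$ may be a maximal vacuum development with any number of singularities of any kind.

\begin{thm}\label{thm:vol}
There is $C=C(n,\kappa,v)$ such that every $(\kappa,v)$-development satisfies
\begin{equation}\label{vol}
\Vol(N_T)\le C\,|\Omega|\,Te^{CT}\quad\text{for all }T>0.
\end{equation}
If $\Sigma$ is flat and $\tr_\Pi K\le(n-1)H$ for some $H\in\R$ and all $\Pi$, then
\begin{equation}\label{volsharp}
\Vol(N_T)\le|\Omega|\int_0^Te^{nHt}\,dt .
\end{equation}
\end{thm}

Equality holds in \eqref{volsharp} for $g=-dt^2+e^{2Ht}h$ over a flat torus, which is locally de Sitter or Minkowski space. When $H<0$, the entire future of $\Omega$ has volume at most $|\Omega|/(n|H|)$. The bound \eqref{vol} fails over every spherical space form, see Example~\ref{ex:bounce}. For $n=2$, and for $n=3$ by Perelman's theorem, these are exactly the manifolds excluded by (a). Theorem~\ref{thm:vol} is proven in Section~\ref{sec:vol}.

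An upper bound on volume does not prevent a spacetime from breaking up into many small, causally unrelated pieces. The next theorem, proven in Section~\ref{sec:pairs}, rules this out. It plays the role that the lower bound on volumes of balls plays in Gromov's compactness theorem.

\begin{thm}\label{thm:pairs}
There is $c=c(n,\kappa,v,D,T)>0$ with the following property. In a $(\kappa,v)$-development where $\Omega$ has intrinsic diameter at most $D$, every Borel set $E\subset N_T$ of positive volume contains a point $q$ with
\[
\Vol\big(E\cap I^-(q)\big)\ge c\,\Vol(E)^{2n+2}.
\]
\end{thm}

Our main result is the following compactness theorem. A \emph{parametrization} of $N_T$ is an isomorphism of measure spaces, modulo null sets, from $[0,1]$ to $N_T$ with its normalized volume.

\begin{thm}\label{thm:cpt}
Fix $n,\kappa,v,D,T$. Let $(M_j,g_j,\Omega_j)$ be $(\kappa,v)$-developments such that each $\Omega_j$ has intrinsic diameter at most $D$ and $\inf_j\Vol(N_{j,T})>0$. After passing to a subsequence, the volumes $\Vol(N_{j,T})$ converge and the following hold.
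\begin{itemize}
\item[(i)] The completions of $(N_{j,T},\hat d_{\tau_j})$, with their normalized volumes, converge in the Gromov--Prokhorov sense to a metric measure space.
\item[(ii)] There are parametrizations $\iota_j:[0,1]\to N_{j,T}$ such that the limits
\[
\tau_j\circ\iota_j\to\tau_\infty,\qquad
\hat d_{\tau_j}\circ(\iota_j\times\iota_j)\to d_\infty,\qquad
\ell_j\circ(\iota_j\times\iota_j)\to\ell_\infty
\]
exist in $L^1([0,1])$, $L^1([0,1]^2)$ and $L^1([0,1]^2)$ respectively.
\item[(iii)] The indicator functions of the causal relations $\{(s,t):\iota_j(t)\in J^+(\iota_j(s))\}$ converge in $L^1$ to the indicator function of $\{\ell_\infty>0\}$.
\end{itemize}
\end{thm}

Thus no volume is lost in the limit. The convergence of $\ell_j$ is of the kind measured by the distortion distances of Braun and S\"amann \cite{BS}, except that we only assert $\ell_\infty$ to be measurable. It cannot be improved to the uniform convergence of Minguzzi and Suhr. The obstruction is that \eqref{NEC} allows many tiny black holes with long-lived interiors, see Example~\ref{ex:holes}.

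For the proper cosmological times considered in \cite{SS1}, we also obtain compactness for the intrinsic flat distance of Sormani and Wenger \cite{SW}.

\begin{cor}\label{cor:SIF}
In Theorem~\ref{thm:cpt}, suppose that each $\Omega_j$ is closed and oriented and that each $\tau_j:N_{j,T}\to(0,T)$ is proper. Then integration over $N_{j,T}$ defines an integral current $\mathbf T_j$ in the completion $X_j$ of $(N_{j,T},\hat d_{\tau_j})$. Along a subsequence, the $X_j$ embed isometrically in one complete metric space, in which the $\mathbf T_j$ converge in the flat norm to an integral current. Moreover, the $\tau_j$ have $1$-Lipschitz extensions that converge pointwise on the closure of $\bigcup_jX_j$.
\end{cor}

Both statements are proven in Section~\ref{sec:cpt}. Questions that we leave open are listed in Remark~\ref{rmrk:open}.

Since \eqref{NEC} says nothing about an individual timelike geodesic, we average over all achronal null geodesics leaving $\Omega$. This is modeled on Croke's use of Santal\'o's formula \cite{Croke}. To see that enough of these geodesics reach each event, we adapt Wang's proof \cite{Wang} of the Willmore inequality of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. The proof of Theorem~\ref{thm:pairs} borrows Christ's method of refinements \cite{Christ}. The final passage to the limit follows a scheme from the theory of graph limits \cite{LS}.

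\section{Examples}\label{sec:ex}

The first example is a version of the familiar bounce of a closed universe. It explains the topological hypothesis.

\begin{example}\label{ex:bounce}
Let $(\Sigma,h)$ be closed with sectional curvature $1$, and let $g=u(\eta)^{-2}(-d\eta^2+h)$. For $k=\partial_\eta+e$ with $|e|_h=1$ we have $\Ric_g(k,k)=(n-1)(u''+u)/u$. For large $j$, take a smooth $f_j\ge0$ supported in $(0,1/j)$ with integral $j$, and set
\[
u(\eta)=\cos\eta+\int_0^\eta\sin(\eta-s)f_j(s)\,ds
\]
on the largest interval about $0$ where this is positive. Then $u''+u=f_j$, so \eqref{NEC} holds. The data on $\Omega=\{\eta=0\}$ are $h$ and $K=0$ for every $j$.

For $\eta\ge1/j$ we have $u=A_j\cos(\eta-\eta_j)$ with $A_j\ge u'(1/j)\to\infty$. In terms of $\tau=\int d\eta/u$, the scale factor there is
\[
1/u=A_j^{-1}\cosh\big(A_j(\tau-t_j)\big).
\]
Since $u\ge1/2$ on $[0,1/j]$, we get $t_j\le2/j+A_j^{-1}\log(4A_j)\to0$. Hence $\Vol(N_T)\to\infty$ as $j\to\infty$, for every $T>0$.
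\end{example}

The second example places many regular black holes, of the type studied by Bardeen and Hayward (see \cite{Hay}), in a contracting flat universe.

\begin{example}\label{ex:holes}
Let $H(t)=1+t$ and $a(t)=e^{-t-t^2/2}$, and start from the metric $-dt^2+a^2|dy|^2$ on $(-\frac12,2)\times\mathbb T^3$. Choose distinct points $y_1,\dots,y_j\in\mathbb T^3$. In the coordinates $x=a(t)(y-y_i)$ the metric is $-dt^2+|dx+Hx\,dt|^2$. Put $r=|x|$, and choose $R$ so small that the $j$ tubes $\{r\le R\}$ are embedded and disjoint. In each tube replace $H$ by
\[
B=\sqrt{H^2+f(r)},\qquad f(r)=4\epsilon\,(r^2+\epsilon^2)^{-3/2}\chi(r/R).
\]
Here $\chi$ is smooth and nonincreasing, equals $1$ on $[0,\frac12]$ and vanishes on $[\frac34,\infty)$. The level sets of $t$ remain flat Cauchy tori, and $\tau=t$ for $\Omega=\{t=0\}$.

Let primes denote $\partial_r$. In the orthonormal frame adapted to $\partial_t-rB\partial_r$ and $\partial_r$, the Einstein tensor is diagonal. Its density $\rho$, radial pressure $p_r$ and tangential pressure $p_\perp$ satisfy
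\[
\rho=3H^2+\frac{(r^3f)'}{r^2},\qquad
\rho+p_r=Q:=\frac{2H}{B},\qquad
\rho+p_\perp=Q+\frac r2(Q'-\rho').
\]
We have $Q>0$ and $Q'\ge0$. For $r\le R/2$, the function $(r^3f)'/r^2=12\epsilon^3(r^2+\epsilon^2)^{-5/2}$ is decreasing. On $[R/2,R]$ we have $f\to0$ in $C^2$ as $\epsilon\to0$. So \eqref{NEC} holds for small $\epsilon$.

The eigenvalues of $K$ are $-(rB)'$, $-B$, $-B$. Thus each $\tr_\Pi K$ is a convex combination of $-2B$ and $-(r^2B)'/r$. The function $(r^2B)^2=H^2r^4+r^4f$ is increasing for small $\epsilon$, so $\tr_\Pi K\le0$. We therefore have $(\kappa,v)$-developments of one fixed flat torus, with $\kappa,v$ independent of $j$.

Along a causal curve $dr/dt\le1-rB$, and $rB>1$ at $r=\epsilon$. Hence no future causal curve leaves a tube $\{r<\epsilon\}$. If $p_i$ and $q_i$ are the centers of the $i$-th tube at times $\frac14$ and $\frac34$, then
\[
\ell(p_i,q_i)=\tfrac12,\qquad \ell(p_{i'},q_i)=0\quad\text{for }i'\ne i.
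\]
So $N_1$ contains $j$ points that are $\frac12$-separated in the distinction metric of \cite{MiS}. No subsequence converges in the sense of Minguzzi and Suhr.
\end{example}

\section{The Null Energy Condition Bounds Volume}\label{sec:vol}

In this section we prove Theorem~\ref{thm:vol}. In Section~\ref{sec:phase} we put a measure $\mu$ on the achronal null segments leaving $\Omega$. Their endpoints are distributed over $N$ with a density $m$. In Section~\ref{sec:lower} we use the initial data to bound $m$ from below. In Section~\ref{sec:flux} we use \eqref{NEC} to bound the flux of $\mu$ through the level sets of $\tau$. Section~\ref{sec:volproof} combines the two estimates.

We use standard causality theory \cite{ON,BEE}. In particular, $J^-(p)\cap J^+(\Omega)$ and $J^-(p)\cap\Omega$ are compact, and every inextendible null geodesic meets $\Omega$ exactly once. The functions $\tau$ and $\ell(p,\cdot)$ are continuous and nondecreasing along future causal curves. On $N$ and $I^+(p)$ respectively, they are smooth with past directed unit timelike gradient outside the cut locus, which is closed and has measure zero \cite{TG,BEE}. The function $\tau$ is locally Lipschitz on $N$ \cite{AGH}.

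Let $\tilde\Sigma$ be the universal cover of $\Sigma$, and let $\tilde\Omega\subset\tilde\Sigma$ be the preimage of $\Omega$. Since $M\cong\R\times\Omega$, the covering $\tilde\Omega\to\Omega$ extends to a covering $\tilde M\to M$ on which $\pi_1(\Sigma)$ acts by isometries. Each component of $\tilde M$ has a component of $\tilde\Omega$ as a Cauchy hypersurface. The objects defined below lift to $\tilde M$, where we use the same notation for them.

\subsection{A Measure on Achronal Null Geodesics}\label{sec:phase}

For $x\in\Omega$ and a unit vector $\theta\in T_x\Omega$, let $\gamma$ be the null geodesic with $\gamma'(0)=\mathbf n+\theta$. Let $\mathcal P$ be the set of triples $z=(x,\theta,\lambda)$ such that $\lambda>0$ and $\gamma(\lambda)$ is defined. We say that $z$ has \emph{foot} $x$ and lies \emph{over} $\gamma(\lambda)$, and we write $k(z)=\gamma'(\lambda)$. This identifies $\mathcal P$ smoothly with the bundle of null directions over $N$. Its fiber $\mathcal P_p$ over $p$ is a sphere.

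A future unit timelike vector $u$ at $p$ identifies $\mathcal P_p$ with the unit sphere of $u^\perp$. Let $d\theta_u$ be the resulting round measure, and let $\omega=|S^{n-1}|$ be its total mass.

\begin{lem}\label{lem:liouville}
The measure $d\nu_p=|g(u,k)|^{n-1}d\theta_u$ on $\mathcal P_p$ does not depend on $u$, and
\begin{equation}\label{liouville}
dx\,d\theta\,d\lambda=d\nu_p\,\dvol(p)\quad\text{on }\mathcal P.
\end{equation}
\end{lem}

\begin{proof}
On the bundle of future null vectors consider the Liouville measure $e_u^{n-2}\,de_u\,d\theta_u\,\dvol$, where $e_u=|g(u,\cdot)|$. It is independent of $u$ and invariant under the geodesic flow \cite{Ehlers}. Each future null vector over $N$ is uniquely of the form $a\,k(z)$ with $a>0$. In these variables the Liouville measure is $a^{n-2}da\,d\nu_p\,\dvol$. On the other hand, its flux through $\Omega$ is $a^{n-1}da\,d\theta\,dx$, and the flow takes time $\lambda/a$ to go from $\Omega$ to $a\,k(z)$. By invariance, the measure also equals $a^{n-2}da\,dx\,d\theta\,d\lambda$.
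\end{proof}

The field $\partial_\lambda$ preserves \eqref{liouville} and projects to $k$. So if geodesics are labeled by the point $y$ and the direction in which they cross a hypersurface $\mathcal C\subset N$ transversally, then
\begin{equation}\label{section}
dx\,d\theta\,d\lambda=\big|(k\,\lrcorner\,\dvol)|_{\mathcal C}\big|\;d\nu_y\,d\lambda .
\end{equation}

Along $\gamma$ consider Jacobi fields with values in the screen bundle $\gamma'^\perp/\gamma'$, written in a parallel orthonormal frame. Let $J_a$ be the matrix solution with $J_a(a)=0$ and $J_a'(a)=I$, and put
\[
\Delta(a,a')=|\det J_a(a')|.
\]
Constancy of the Wronskian gives $J_a(a')=-J_{a'}(a)^{T}$, so $\Delta$ is symmetric. This is Etherington's reciprocity law \cite{Eth}. If $p=\gamma(\lambda)$, then by the definition of $\nu_p$,
\begin{equation}\label{area}
dA=\Delta(a,\lambda)\,d\nu_p
\end{equation}
is the area element at $\gamma(a)$ of any cross section of the past light cone of $p$.

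Let $\G\subset\mathcal P$ be the closed set of those $z$ for which the lifts of $\gamma|_{[0,\lambda]}$ to $\tilde M$ are achronal, and let $\G_p=\G\cap\mathcal P_p$. Decreasing $\lambda$ preserves $\G$. On $\G$ define
\[
\varrho(z)=\Delta(0,\lambda)/\lambda^{n-1}.
\]

\begin{lem}\label{lem:jacobi}
On $\G$, the function $\varrho$ is nonincreasing in $\lambda$ and at most $1$, and
\begin{equation}\label{concave}
\Delta(a,\lambda)\ge\varrho(z)(\lambda-a)^{n-1}\quad\text{for }0\le a\le\lambda.
\end{equation}
If $\varrho(z)>0$, then $-\partial_a\log\Delta(a,\lambda)|_{a=0}\le(n-1)/\lambda$.
\end{lem}

\begin{proof}
An achronal null segment contains no pair of conjugate points, except possibly its two endpoints. By Raychaudhuri's equation and \eqref{NEC}, both $\Delta(0,\cdot)^{1/(n-1)}$ and $\Delta(\cdot,\lambda)^{1/(n-1)}$ are therefore concave on $[0,\lambda]$. The first vanishes at $0$ with slope $1$, which gives the claims about $\varrho$. The second vanishes at $\lambda$, which gives \eqref{concave}. Since \eqref{concave} is an equality at $a=0$, differentiating there gives the last claim.
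\end{proof}

Fix $b\in\R$. We take $b=H$ to prove \eqref{volsharp}, and $b=1$ everywhere else. Define
\begin{equation}\label{mu}
w=(1+b\lambda)_+,\qquad \xi=wk,\qquad d\mu_p=\omega^{-1}\varrho\,w^{n-1}\,d\nu_p\ \text{ on }\G_p,
\end{equation}
and set $m(p)=\mu_p(\G_p)$ and $d\mu=d\mu_p\,\dvol(p)$. By Lemma~\ref{lem:liouville},
\begin{equation}\label{mu2}
d\mu=\omega^{-1}\varrho\,w^{n-1}\,dx\,d\theta\,d\lambda\quad\text{on }\G.
\end{equation}

\begin{lem}\label{lem:jensen}
For every future unit timelike vector $u$ at $p\in N$,
\begin{equation}\label{dominate}
d\mu_p\le\omega^{-1}|g(u,\xi)|^{n-1}d\theta_u
\qquad\text{and}\qquad
\int|g(u,\xi)|\,d\mu_p\ge m(p)^{\frac n{n-1}}.
\end{equation}
\end{lem}

\begin{proof}
The first inequality holds because $\varrho\le1$. Write $d\mu_p=\phi\,\omega^{-1}d\theta_u$. Then $|g(u,\xi)|\,\phi\ge\phi^{n/(n-1)}$, and Jensen's inequality gives the second.
\end{proof}

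\subsection{Many Achronal Geodesics Reach Every Event}\label{sec:lower}

Fix $p\in I^+(\tilde\Omega)$, and let $S=J^-(p)\cap\tilde\Omega$, a nonempty compact subset of $\tilde\Sigma$. Define the smooth map
\[
\Psi:\mathcal P_p\times(0,\infty)\to\tilde\Sigma,\qquad \Psi(z,t)=\exp^h_x(-t\theta).
\]
It follows a light ray back to its foot and then continues outward in $\tilde\Sigma$.

\begin{lem}\label{lem:tube}
Suppose that $\Ric_h\ge-(n-1)\kappa^2h$ and $\tr_\Pi K\le(n-1)H$, where now $\kappa\ge0$ and $H\in\R$. If $B\subset\{0<d_h(\cdot,S)\le R\}$ is a Borel set, then
\[
|B|\le\int_{\G_p}\int_0^R\mathbf 1_B(\Psi(z,t))\,\varrho(z)
\Big(\lambda\cosh\kappa t+(1+H\lambda)\frac{\sinh\kappa t}{\kappa}\Big)_+^{n-1}dt\,d\nu_p(z).
\]
For $\kappa=0$ the fraction is to be read as $t$.
\end{lem}

\begin{proof}
Let $y\in B$, let $x$ be a point of $S$ nearest to $y$, and let $t=d_h(x,y)$. The closed ball $\bar B(y,t)$ misses the open set $I^-(p)\cap\tilde\Omega\subset S$. So $x$ is joined to $p$ by an achronal null geodesic $\gamma$, which defines $z=(x,\theta,\lambda)\in\G_p$.

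Choose a small closed ball $B'\subset\tilde\Omega\cap\bar B(y,t)$ with smooth boundary through $x$, centered on a shortest segment from $x$ to $y$. No timelike curve runs from $B'$ to $p$. Hence $\gamma$ is normal to $\partial B'$ and has no focal point of $\partial B'$ before $p$ \cite[Theorem 10.51]{ON}. The vector $\theta$ points out of $B'$, since otherwise $\gamma$ would at once enter $I^+(B')$. Thus $y=\Psi(z,t)$.

We claim that $\Delta(0,\lambda)>0$. As there is no focal point before $p$, the index form $I$ of $\partial B'$ is nonnegative on screen fields vanishing at $\lambda$. A Jacobi field $J$ vanishing at both $0$ and $\lambda$ has $I(J,J)=0$, so it lies in the kernel of $I$. Then $0=I(J,V)=-\langle J'(0),V(0)\rangle$ for all such fields $V$, which forces $J=0$. This proves the claim.

So $B$ is covered by the image under $\Psi$ of the set of pairs $(z,t)$ with
\[
z\in\G_p,\qquad \varrho(z)>0,\qquad d_h(\Psi(z,t),S)=t\le R.
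\]
We estimate the Jacobian of $\Psi$ at such a pair. The feet of the elements of $\mathcal P_p$ near $z$ form a smooth hypersurface $\Gamma\subset S$ with unit normal $-\theta$. By \eqref{area} its area element is $\Delta(0,\lambda)\,d\nu_p$. Let $H_\Gamma=\operatorname{div}_\Gamma(-\theta)$ be its mean curvature. The expansion of the light cone along $-\mathbf n-\theta$ is $H_\Gamma-\tr_{T\Gamma}K$, so Lemma~\ref{lem:jacobi} gives
\[
H_\Gamma\le(n-1)(\lambda^{-1}+H).
\]
The normal geodesic realizes the distance from $S$, hence from $\Gamma$, up to time $t$. By the Heintze--Karcher inequality \cite{HK}, the Jacobian of the normal exponential map of $\Gamma$ is then at most
\[
\Big(\cosh\kappa t+\frac{H_\Gamma}{n-1}\,\frac{\sinh\kappa t}{\kappa}\Big)_+^{n-1}.
\]
Multiplying by $\Delta(0,\lambda)=\varrho\lambda^{n-1}$ and applying the area formula proves the lemma.
\end{proof}

\begin{prop}\label{prop:lower}
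Let $b=1$. There is $c_0=c_0(n,\kappa,v)>0$ such that for every $p\in I^+(\tilde\Omega)$ there is a point $y\in\tilde\Sigma$, within distance $1$ of $\tilde\Omega$, with
\begin{equation}\label{lowerlocal}
\mu_p\{z\in\G_p:\text{the foot of $z$ lies in }B(y,3)\}\ge c_0.
\end{equation}
In particular $m\ge c_0$ on $N$. In the flat case of Theorem~\ref{thm:vol}, with $b=H$, we have $m\ge1$ on $N$.
\end{prop}

\begin{proof}
Since $\tilde\Sigma$ is complete, connected and noncompact, some point $y$ has $d_h(y,S)=1$. Apply Lemma~\ref{lem:tube} with $B=B(y,1)$, $R=2$ and $H=\kappa$. We have $|B|\ge v$, because $B$ projects onto a unit ball of $\Sigma$. Only feet in $B(y,3)$ contribute, and the expression in parentheses is at most $2e^{2\kappa}(1+\lambda)$. This gives \eqref{lowerlocal}.

In the flat case $\tilde\Sigma=\R^n$. Taking $B=\{0<d_h(\cdot,S)\le R\}$ gives
\[
\frac{\omega R^n}{n}-|S|\le\int_{\G_p}\int_0^R\varrho\,(\lambda+wt)^{n-1}dt\,d\nu_p .
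\]
The function $\lambda$ is bounded on the compact fiber $\mathcal P_p$. Dividing by $\omega R^n/n$ and letting $R\to\infty$, we get $m(p)\ge1$.
\end{proof}

\subsection{The Flux Inequality}\label{sec:flux}

Call a Borel set $P\subset N$ a \emph{past set} if $J^-(P)\cap N=P$. For $W\subset N$ we write $\G|_W$ for the part of $\G$ lying over $W$.

\begin{lem}\label{lem:flux}
Let $P$ be a past set with $\int_Pm\,\dvol<\infty$. Let $f$ be either $\tau$ or $\ell(p,\cdot)$ for some $p\in N$. For $0\le s<t$ put
\[
W=P\cap\{s<f<t\},\qquad \psi=\min\Big\{1,\frac{(t-f)_+}{t-s}\Big\}.
\]
Then
\begin{equation}\label{flux}
\int_Wm^{\frac n{n-1}}\,\dvol\le\int_{\G|_W}df(\xi)\,d\mu\le(t-s)\Big(|\Omega|+nb\int_P\psi\,m\,\dvol\Big).
\end{equation}
\end{lem}

\begin{proof}
The first inequality is Lemma~\ref{lem:jensen} with $u=-\nabla f$, applied outside the cut locus.

For the second, fix $(x,\theta)$. The values of $\lambda$ with $(x,\theta,\lambda)\in\G|_P$ form an interval starting at $0$, or the empty set. On it $F=\varrho\cdot(\psi\circ\gamma)$ is nonincreasing with values in $[0,1]$. Integration by parts, with the final boundary term discarded, gives
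\[
\int w^n\,(-dF)\le1+nb\int w^{n-1}F\,d\lambda .
\]
Where $\gamma$ lies in $W$ and outside the cut locus, the monotonicity of $\varrho$ gives
\[
w^n\,(-dF)\ge(t-s)^{-1}\varrho\,w^{n-1}df(\xi)\,d\lambda .
\]
Elsewhere $-dF\ge0$. Now integrate with respect to $\omega^{-1}dx\,d\theta$ and use \eqref{mu2}. The part of $\G$ over the cut locus is $\mu$-null.
\end{proof}

\subsection{Proof of the Volume Bound}\label{sec:volproof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Take $b=1$ and $c_0$ as in Proposition~\ref{prop:lower}, or $b=H$ and $c_0=1$ in the flat case. Put $c_1=c_0^{1/(n-1)}$, so that $m^{n/(n-1)}\ge c_1m$.

Let $P$ be the intersection of $N$ with a finite union of sets $J^-(q_i)$. It has compact closure in $M$. Null geodesics cross $\Omega$ transversally, so $\lambda$ is continuous on the bundle of null directions over $J^+(\Omega)$. Hence $\lambda$ is bounded over $P$, and $\int_Pm\,\dvol<\infty$ by \eqref{mu2}. Define
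\[
U(t)=\int_{P\cap\{\tau<t\}}m\,\dvol .
\]
Apply Lemma~\ref{lem:flux} to $f=\tau$. The level sets of $\tau$ have measure zero, and $\int_P\psi\,m\,\dvol$ lies between $U(s)$ and $U(t)$. It follows that $U$ is Lipschitz and
\[
c_1U'\le|\Omega|+nb\,U\quad\text{almost everywhere},\qquad U(0)=0.
\]
We integrate this inequality and let $P$ exhaust $N$. The result is
\begin{equation}\label{mass}
c_0\Vol(N_T)\le\int_{N_T}m\,\dvol\le\frac{|\Omega|}{c_1}\int_0^Te^{nbt/c_1}\,dt,
\end{equation}
which gives both \eqref{vol} and \eqref{volsharp}.
\end{proof}

From now on $b=1$, and $\Omega$ has intrinsic diameter at most $D$. The letters $c$ and $C$ denote positive constants depending only on $n,\kappa,v,D,T$, which may change from line to line. Bishop's inequality gives $|\Omega|\le C$. By \eqref{mass} we may take $P=N_T$ in Lemma~\ref{lem:flux}, and we obtain the following.

\begin{cor}\label{cor:bounds}
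We have $\int_{\G|_{N_T}}(1+d\tau(\xi))\,d\mu\le C$. If $f=\tau$ or $f=\ell(p,\cdot)$ with $p\in N_T$, then
\begin{equation}\label{slab}
\Vol\big(N_T\cap\{s<f<t\}\big)\le C(t-s)\quad\text{for }0\le s<t.
\end{equation}
\end{cor}

\section{Sets of Definite Volume Contain Many Timelike Pairs}\label{sec:pairs}

In this section we prove Theorem~\ref{thm:pairs}. From a well chosen $q\in E$ we travel back along a null geodesic to another point of $E$, change direction, and travel back to a third point of $E$. Section~\ref{sec:return} supplies enough of these broken geodesics. In Section~\ref{sec:broken} we show that their endpoints fill a definite volume.

\subsection{Returning to a Set along Null Geodesics}\label{sec:return}

We work in $\tilde M$. Fix $o\in\tilde\Omega$. Let $\G^*$ consist of the elements of the lift of $\G|_{N_T}$ whose foot lies in $B(o,D+4)$.

A point $x\in\Sigma$ has at most $|B(o,D+5)|/v\le C$ lifts in this ball. Indeed, the Dirichlet domain of each lift meets the unit ball about that lift in a set of volume $|B(x,1)|\ge v$. Writing $\En=d\tau(\xi)$, we deduce from Corollary~\ref{cor:bounds} that
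\begin{equation}\label{Gstar}
\int_{\G^*}(1+\En)\,d\mu\le C.
\end{equation}
On the other hand, a deck transformation moves the ball $B(y,3)$ in \eqref{lowerlocal} into $B(o,D+4)$. Therefore
\begin{equation}\label{lift}
\text{every point of $N_T$ has a lift $p$ with }\mu_p(\G^*)\ge c_0 .
\end{equation}

We use the parameter $s=\log(1+\lambda)$. The velocity of a geodesic in this parameter is $\xi$, and
\[
d\mu=\omega^{-1}\varrho\,e^{ns}\,dx\,d\theta\,ds.
\]
For $0<\sigma<s(z)$, let $\Phi_\sigma z$ be obtained from $z$ by decreasing $s$ by $\sigma$. For a Borel set $A\subset\G^*$ and $0<\eta<1$, define
\[
R_A(z)=\{\sigma\in(\eta,1):\sigma<s(z),\ \Phi_\sigma z\in A\},\qquad
A^\eta=\{z\in A:|R_A(z)|\ge\eta\}.
\]

\begin{lem}\label{lem:return}
We have $\mu(A\setminus A^\eta)\le C\eta$.
\end{lem}

\begin{proof}
Fix $(x,\theta)$ and an integer $i\ge0$, and consider the interval $i\le s<i+1$. Within this interval, each point of $A\setminus A^\eta$ is preceded by a part of $A$ of length less than $2\eta$. So $A\setminus A^\eta$ meets the interval in a set of length at most $2\eta$.

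If $i=0$, the density $\varrho e^{ns}$ is at most $e^n$ there. If $i\ge1$ and the interval meets $\G^*$, then the preceding interval lies in $\G^*$. Since $\varrho$ is nonincreasing, the density is then at most $e^{2n}\int_{i-1}^i\varrho e^{ns}ds$. Summing over $i$ and integrating over $(x,\theta)$ gives
\[
\mu(A\setminus A^\eta)\le2\eta\,\big(e^n|B(o,D+4)|+e^{2n}\mu(\G^*)\big)\le C\eta. \qedhere
\]
\end{proof}

\subsection{Counting Broken Null Geodesics}\label{sec:broken}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $\epsilon=\Vol(E)$, so that $0<\epsilon\le C$. We may assume that $E$ misses the cut locus of $\Omega$. The covering has countably many sheets, so by \eqref{lift} there is a Borel set $\tilde E$ that projects bijectively to $E$ and satisfies $\mu_p(\G^*)\ge c_0$ for all $p\in\tilde E$. It suffices to find $q\in\tilde E$ with $\Vol(\tilde E\cap I^-(q))\ge c\epsilon^{2n+2}$. At points of $\tilde E$ we use the observer $u=-\nabla\tau$, for which $|g(u,\xi)|=\En$.

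\emph{Step 1: the choice of $q$.} Let $\beta=(c_0/4)^{1/(n-1)}$. By \eqref{dominate} we have $\mu_p\{\En<\beta\}\le c_0/4$. By \eqref{Gstar} we can choose $\Lambda=C/\epsilon\ge1$ with $\mu(\G^*\cap\{\En>\Lambda\})\le c_0\epsilon/4$. Then
\[
A_0=\{z\in\G^*\text{ over }\tilde E:\ \beta\le\En(z)\le\Lambda\}
\]
has $\mu(A_0)\ge c_0\epsilon/2$. Moreover, \eqref{dominate} gives
\begin{equation}\label{fiber}
d\mu_p\le\Lambda^{n-1}\omega^{-1}d\theta_u\quad\text{on }A_0.
\end{equation}
Choose $\eta=c\epsilon$ so that the loss in Lemma~\ref{lem:return} is at most $c_0\epsilon/8$. Define
\[
A_1=A_0^\eta,\qquad
A_2=\{z\in A_1\text{ over a point $y$ with }\mu_y(A_1)\ge c_0/8\},\qquad
A_3=A_2^\eta .
\]
Each of these three steps removes measure at most $c_0\epsilon/8$. So $\mu(A_3)\ge c_0\epsilon/8$, and some $q\in\tilde E$ has $\mu_q(A_3)\ge c_0/8$.

\emph{Step 2: the broken geodesics.} By \eqref{fiber} there is an angle $\alpha=c/\Lambda$ such that, in any fiber over a point $y\in\tilde E$, a cap of angular radius $\alpha$ meets $A_0$ in $\mu_y$-measure at most $c_0/16$. Let $\mathcal Q$ be the set of quadruples $(z,\sigma,z',\sigma')$ such that
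\begin{itemize}
\item $z\in A_3$ lies over $q$, and $\sigma\in R_{A_2}(z)$;
\item $z'\in A_1$ lies over the same point $y$ as $\Phi_\sigma z$, and makes an angle of at least $\alpha$ with it;
\item $\sigma'\in R_{A_0}(z')$.
\end{itemize}
By construction,
\begin{equation}\label{Qmass}
\int_{\mathcal Q}d\sigma'\,d\mu_y(z')\,d\sigma\,d\mu_q(z)\ge\eta\cdot\frac{c_0}{16}\cdot\eta\cdot\frac{c_0}8\ge c\epsilon^2 .
\end{equation}
The vectors $\xi=\xi(\Phi_\sigma z)$ and $\xi'=\xi(z')$ at $y$ satisfy
\begin{equation}\label{transverse}
|g(\xi,\xi')|\ge\beta^2(1-\cos\alpha)\ge c\epsilon^2 .
\end{equation}
Define $\Theta(z,\sigma,z',\sigma')=\Phi_{\sigma'}z'$. The endpoints of a null geodesic with a corner are timelike related. Hence $\Theta(\mathcal Q)$ lies in the part of $A_0$ over $\tilde E\cap I^-(q)$.

\emph{Step 3: $\Theta$ is injective on $\mathcal Q$.} The value of $\Theta$ determines the null geodesic of $z'$. The point $y$ is not in $I^-(q)$, because the segment of $z$ is achronal. All points before $y$ on the geodesic of $z'$ are in $I^-(q)$. Thus $y$ is determined, and with it $z'$ and $\sigma'$. If two different elements of $\G_q$ had geodesics through $y$, we could follow one from its foot to $y$ and the other from $y$ to $q$. That foot would then lie in $I^-(q)$, contradicting achronality. So $z$ and $\sigma$ are determined as well.

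\emph{Step 4: the Jacobian of $\Theta$.} Let $\lambda$ and $\lambda_y$ be the affine parameters of $z$ and $\Phi_\sigma z$, so that $\lambda-\lambda_y=(1+\lambda)(1-e^{-\sigma})$. Since $0<\lambda_y<\lambda$, the point $y$ is not conjugate to $q$. So the map $(z,\sigma)\mapsto y$ locally parametrizes a smooth piece $\mathcal C$ of the past light cone of $q$, with $\partial_\sigma y=-\xi$. By \eqref{area} and \eqref{concave}, its cross sections have area element
\[
dA\ge\varrho(z)(\lambda-\lambda_y)^{n-1}d\nu_q
=\omega(1-e^{-\sigma})^{n-1}d\mu_q\ge c\epsilon^{n-1}d\mu_q .
\]
For $k'=k(z')$ we have $|(k'\lrcorner\,\dvol)|_{\mathcal C}|=|g(\xi,k')|\,dA\,d\sigma$.

Put $z''=\Phi_{\sigma'}z'$. At $z''$ we have $|d\lambda|=w(z'')\,d\sigma'$. Also $\varrho(z'')\ge\varrho(z')$ and $w(z'')\ge e^{-1}w(z')$. Using \eqref{section}, \eqref{mu2} and \eqref{transverse}, we find
\begin{align*}
\Theta^*d\mu&=\omega^{-1}\varrho(z'')\,w(z'')^n\,|g(\xi,k')|\;d\sigma'\,d\nu_y\,d\sigma\,dA\\
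&\ge e^{-n}|g(\xi,\xi')|\;d\sigma'\,d\mu_y\,d\sigma\,dA\\
&\ge c\epsilon^{n+1}\,d\sigma'\,d\mu_y\,d\sigma\,d\mu_q .
\end{align*}
Step 3 and \eqref{Qmass} now give $\mu(\Theta(\mathcal Q))\ge c\epsilon^{n+3}$. By \eqref{fiber},
\[
\mu(\Theta(\mathcal Q))\le\Lambda^{n-1}\Vol\big(\tilde E\cap I^-(q)\big).
\]
Since $\Lambda=C/\epsilon$, we conclude that $\Vol(\tilde E\cap I^-(q))\ge c\epsilon^{2n+2}$.
\end{proof}

\begin{cor}\label{cor:most}
Let $c$ be the constant of Theorem~\ref{thm:pairs}. For every Borel set $F\subset N_T$ and every $\epsilon>0$,
\[
\Vol\{q\in F:\Vol(F\cap I^-(q))<c\epsilon^{2n+2}\}<\epsilon .
\]
\end{cor}

\begin{proof}
Otherwise Theorem~\ref{thm:pairs}, applied to this subset of $F$, gives a contradiction.
\end{proof}

\section{The Compactness Theorem}\label{sec:cpt}

We first show that $N_T$ is described, up to a small error in $L^1$, by a bounded amount of data. Theorem~\ref{thm:cpt} then follows by a diagonal argument.

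We need an elementary bound on the null distance. Near a point where $\tau$ is smooth, choose coordinates with $x^0=\tau$ in which $g$ is the Minkowski metric at that point. A small displacement $(a,\vec a)$ is a sum of at most two displacements of coordinate speed at most $9/10$, along which the total variation of $\tau$ is $\max\{|a|,\frac{10}9|\vec a|\}$. Hence, locally where $\tau$ is smooth,
\begin{equation}\label{Lip}
\dhat\le2\,d_{g_R},\qquad\text{where }g_R=g+2\,d\tau^2 .
\end{equation}
Since $\tau$ is locally Lipschitz, the same zigzags show that near every point of $N_T$ the null distance is bounded by a multiple of a Riemannian distance. Any two points can be joined by going back almost to $\Omega$ and then following a curve close to $\Omega$, where $\tau$ is smooth. So \eqref{Lip} gives
\begin{equation}\label{diam}
\operatorname{diam}(N_T,\dhat)\le2T+2D.
\end{equation}
We also have $0\le\ell\le T$ on $N_T\times N_T$.

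\subsection{Finite Approximation}

Given a partition of $N_T$, a \emph{step function} is a function constant on its cells or, in the case of two variables, on products of cells.

\begin{prop}\label{prop:partition}
For each $\epsilon\in(0,1]$ there is $L=L(\epsilon,n,\kappa,v,D,T)$ such that the following hold.
\begin{itemize}
\item[(a)] Outside a set of volume at most $C\epsilon$, the region $N_T$ is covered by $L$ sets of $\dhat$-diameter at most $2\epsilon$.
\item[(b)] There is a Borel partition of $N_T$ into at most $L$ cells for which each of $\tau$, $\dhat$ and $\ell$ is within $C\epsilon$ in $L^1$ of a step function with values in $[0,C]$.
\end{itemize}
\end{prop}

\begin{proof}
Divide $N_T$ into at most $T/\epsilon+1$ slabs, on each of which $\tau$ varies by at most $\epsilon$. Let $E$ be one of them. As long as $\Vol(E)\ge\epsilon^2$, choose $q$ by Theorem~\ref{thm:pairs} and remove $E\cap I^-(q)$ from $E$. Each removed set has volume at least $c\epsilon^{4n+4}$ and lies within null distance $\epsilon$ of $q$. By Theorem~\ref{thm:vol} the process stops after a bounded number of steps. This proves (a). By \eqref{diam}, the removed sets together with the remainder form a partition as in (b) for $\tau$ and $\dhat$.

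To treat $\ell$, choose points $y_1,\dots,y_r$ independently and uniformly in $N_T$, and define
\[
\ell'(p,q)=\max_{1\le i\le r}\ \ell(p,y_i)\,\mathbf 1_{I^+(y_i)}(q).
\]
The reverse triangle inequality gives $\ell'\le\ell$. Fix $p$ and $t\in(0,T)$, and let $F=\{q\in N_T:\ell(p,q)>t\}$. A point $q\in F$ has $\ell'(p,q)\le t$ exactly when no $y_i$ lies in $F\cap I^-(q)$. Write $V=\Vol(N_T)\le C$. By Corollary~\ref{cor:most}, the expected volume of the set of such $q$ is at most
\[
\epsilon+V\exp\big(-rc\,\epsilon^{2n+2}/V\big).
\]
This is at most $2\epsilon$ for some $r$ depending only on $\epsilon,n,\kappa,v,D,T$. Integrating over $t$ and $p$, the expectation of $\|\ell-\ell'\|_{L^1}$ is at most $2\epsilon TV$. Fix points $y_i$ for which this bound holds.

Now partition $N_T$ according to the values of the $2r$ functions $\lfloor\ell(\cdot,y_i)/\epsilon\rfloor$ and $\mathbf 1_{I^+(y_i)}$. The number of cells is bounded, and $\ell'$ varies by at most $\epsilon$ on each product of cells. The common refinement of our two partitions proves (b).
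\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem~\ref{thm:cpt}]
By Theorem~\ref{thm:vol} we may assume that the volumes converge to a positive finite limit.

A family of metric probability spaces of bounded diameter is Gromov--Prokhorov precompact if, for every $\epsilon>0$, a uniformly bounded number of $\epsilon$-balls covers all but $\epsilon$ of the measure \cite{GPW}. So (i) follows from \eqref{diam} and Proposition~\ref{prop:partition}(a).

To prove (ii), apply Proposition~\ref{prop:partition}(b) to $N_{j,T}$ with $\epsilon=1/l$, for $l=1,2,\dots$. Number the cells from $1$ to $L(1/l)$, allowing empty cells. The cells of the common refinement of the first $l$ partitions are then labeled by words of length $l$, drawn from a finite set independent of $j$. Let $f_j$ be any one of $\tau_j$, $\hat d_{\tau_j}$, $\ell_j$, and let $f_{j,l}$ be its approximating step function for $\epsilon=1/l$. By a diagonal argument we may assume that, as $j\to\infty$, the normalized volume of the cell with any given label converges. We may also assume that all the values of each $f_{j,l}$ converge.

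Order the words of length $j$ lexicographically. Divide $[0,1]$ into consecutive intervals whose lengths are the normalized volumes of the corresponding cells of $N_{j,T}$. Volume has no atoms, so there is a parametrization $\iota_j$ taking each interval to its cell. For fixed $l$ and $j\ge l$, the cell with a given label of length $l$ corresponds to an interval whose endpoints converge as $j\to\infty$. Hence the pullbacks of $f_{j,l}$ converge in $L^1$. They differ in $L^1$ from the pullbacks of $f_j$ by $O(1/l)$, uniformly in $j$. The pullbacks of $f_j$ therefore form a Cauchy sequence, which proves (ii).

For (iii) we omit the maps $\iota_j$ from the notation. The set $J^+(p)\setminus I^+(p)$ has measure zero, so the causal relation agrees almost everywhere with $\{\ell_j>0\}$. For $\delta>0$, the symmetric difference of $\{\ell_j>0\}$ and $\{\ell_\infty>0\}$ is contained in
\[
\{|\ell_j-\ell_\infty|\ge\delta\}\cup\{0<\ell_j<\delta\}\cup\{0<\ell_\infty<\delta\}.
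\]
The measure of the first set tends to zero as $j\to\infty$. That of the second is $O(\delta)$ uniformly in $j$, by \eqref{slab}. That of the third tends to zero with $\delta$. This proves (iii).
\end{proof}

\subsection{Intrinsic Flat Limits}

We use the metric currents of Ambrosio and Kirchheim \cite{AK} and the following theorem.

\begin{thm}[Wenger \cite{Wen}]\label{thm:wenger}
Let $\mathbf T_j$ be integral currents of a fixed dimension in complete metric spaces $X_j$. Suppose that their masses, their boundary masses and the diameters of their supports are uniformly bounded. Then, along a subsequence, the $X_j$ embed isometrically in one complete metric space in which the $\mathbf T_j$ converge in the flat norm to an integral current.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:SIF}]
We drop the index $j$ while estimating masses. The inclusion of $N_T$, with any Riemannian metric, into $X$ is locally Lipschitz. On an open set of full measure it satisfies \eqref{Lip}, and there $g_R$ has the same volume measure as $g$. So integration over $N_T$ defines an integer rectifiable current $\mathbf T$ in $X$ with
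\[
\|\mathbf T\|\le2^{n+1}\,\mathrm{vol}_g .
\]
Its mass is at most $C$, by Theorem~\ref{thm:vol}.

For $0<\delta<T/4$, let $\phi_\delta$ be the continuous piecewise linear function of $\tau$ that vanishes for $\tau\notin[\delta,T-\delta]$, equals $1$ for $\tau\in[2\delta,T-2\delta]$, and is linear in between. It has compact support in $N_T$ because $\tau$ is proper. By Stokes' theorem, $\partial(\mathbf T\llcorner\phi_\delta)=-\mathbf T\llcorner d\phi_\delta$. Since $\tau$ is $1$-Lipschitz, \eqref{slab} bounds the mass of this boundary by
\[
\delta^{-1}\|\mathbf T\|\big(\{\delta<\tau<2\delta\}\cup\{T-2\delta<\tau<T-\delta\}\big)\le C.
\]
As $\delta\to0$, the currents $\mathbf T\llcorner\phi_\delta$ converge in mass to $\mathbf T$. Lower semicontinuity shows that $\partial\mathbf T$ has mass at most $C$, so $\mathbf T$ is an integral current. By \eqref{diam}, Theorem~\ref{thm:wenger} applies.

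Finally, extend each $\tau_j$ to a $1$-Lipschitz function on the common space with values in $[0,T]$. The closure of $\bigcup_jX_j$ is separable, so a subsequence converges pointwise on it.
\end{proof}

\begin{rmrk}
Passing to a subsequence that converges almost everywhere, we see that the limit in Theorem~\ref{thm:cpt} satisfies the triangle inequality for $d_\infty$ at almost every triple. It satisfies the reverse triangle inequality for $\ell_\infty$ at almost every chronologically ordered triple. For almost every pair,
\begin{equation}\label{encode}
\ell_\infty(s,t)>0\ \Longrightarrow\ d_\infty(s,t)=\tau_\infty(t)-\tau_\infty(s).
\end{equation}
The limiting causal relation is nontrivial on every set of positive measure. Indeed, by Corollary~\ref{cor:most} the timelike related pairs in a set $E\subset N_{j,T}$ have measure at least $c\Vol(E)^{2n+3}$, and this bound passes to the limit by (iii).
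\end{rmrk}

\begin{rmrk}\label{rmrk:open}
We have not proven the converse of \eqref{encode}, which would extend the causality theorem of \cite{SS1} to the limit spaces. We have not excluded cancellation in Corollary~\ref{cor:SIF}, so the limit current could carry less volume than the limit in Theorem~\ref{thm:cpt}, or vanish. Finally, Example~\ref{ex:holes} concerns uniform convergence of the Lorentzian distance only. We do not know whether our class is precompact for the timed-Hausdorff distance of \cite{SS2}.
\end{rmrk}

\end{document}
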